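\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\makeatletter\let\c@equation\c@thm\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\sfC}{\mathsf C}\newcommand{\sfD}{\mathsf D}
\newcommand{\sfE}{\mathsf E}\newcommand{\sfF}{\mathsf F}
\newcommand{\sfN}{\mathsf N}\newcommand{\sfO}{\mathsf O}
\newcommand{\sfP}{\mathsf P}\newcommand{\sfT}{\mathsf T}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}\newcommand{\Dqct}{\mathbf D_{\mathrm{qct}}}
\newcommand{\fa}{\mathfrak a}\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
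\newcommand{\fP}{\mathfrak P}
\newcommand{\red}{\mathrm{red}}\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\hgt}{ht}

\title{Pasting pseudofunctors beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nayak constructed the twisted inverse image $(-)^!$ on composites of
pseudoproper and \'etale maps of noetherian formal schemes. We construct it
for every map whose reduction has coherent cotangent homology in degrees
$0$ and $1$. The map need not be separated, flat, or of finite type. The
resulting pseudofunctor is right adjoint to direct image on pseudoproper
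maps, is the torsion inverse image on all formally \'etale maps, and
commutes with flat base change. The tool is a pasting criterion that uses
descent in place of fibered products. We also prove a converse. There is no
extension to all maps, and over $\bZ$ or a perfect field the maps treated
here are exactly those for which an extension can preserve the dualizing
complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
For a pseudoproper map $f\colon X\to Y$ of noetherian formal schemes,
Alonso, Jerem\'ias and Lipman \cite{AJL} constructed a right adjoint
$f^\times$ of $\mathbf Rf_*\colon\Dqct^+(X)\to\Dqct^+(Y)$ and proved that it
commutes with flat base change. For a formally \'etale map the natural
functor is instead $f^\flat=\mathbf R\varGamma'_Xf^*$. The pasting problem of
duality theory is to fit both into one pseudofunctor $(-)^!$, on as large a
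category as possible.

Deligne's method \cite{De} requires compactifications. Nayak
\cite[Theorem~2.2.4]{Na1} found a method that uses the diagonal in
$X\times_YX$ instead. With it he obtained $(-)^!$, together with flat base
change, on composites of pseudoproper maps and separated \'etale maps of
pseudo-finite type \cite[Theorems 7.1.3, 7.1.4, 7.1.6]{Na1}. He left open
the case of a general separated map of pseudo-finite type.

Later work has kept a finite type hypothesis on the maps. For ordinary
schemes, Nayak \cite{Na2} reached separated maps essentially of finite type,
and Neeman \cite{Ne2} treated unbounded complexes and stacks. For formal
schemes, Nayak and Sastry \cite{NS} work with composites of compactifiable
maps. Jiang \cite{Ji}, following Khusyairi and Neeman, avoids
compactifications for maps of finite type and finite Tor-dimension by taking
the formula $f^!=\Delta^*\pi^\times f^*$ of \cite{AILN,ILN} as a definition.
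The closest step beyond finite type known to us is due to Bhatt, Blickle,
Schwede and Tucker \cite{BBST}. They give each noetherian $F$-finite scheme
a canonical dualizing complex, compatible with $f^!$ for $f$ of finite type.

Call $f\colon X\to Y$ \emph{differentially finite} if the cotangent complex
of $X_\red\to Y_\red$ has coherent homology in degrees $0$ and $1$. This
class contains all maps essentially of pseudo-finite type, separated or not.
It also contains all formally \'etale maps, such as henselizations, and all
maps between $F$-finite formal schemes. Our main result
(Theorems~\ref{thm:main} and~\ref{thm:converse}) is the following.

\smallskip
\emph{Nayak's pseudofunctor extends to all differentially finite maps of
noetherian formal schemes. The extension is $(-)^\times$ on pseudoproper
maps, is $(-)^\flat$ on formally \'etale maps, and commutes with flat base
change. It does not extend further to all maps. If $Y$ is differentially
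finite over $\bZ$ or a perfect field, then in any further extension a map
$f\colon X\to Y$ carries the canonical dualizing complex of\/ $Y$ to a
dualizing complex if and only if $f$ is differentially finite.}
\smallskip

Over an arbitrary $Y$ we prove only a weaker converse, which concerns
residue fields.

The existence statement comes from an abstract criterion
(Theorem~\ref{thm:abstract}). Roughly, a pseudofunctor that commutes with
base change on a class $\sfN$ extends uniquely to the maps that lie in
$\sfN$ locally, in a suitable sense. In the application $\sfN$ is the class
of maps that induce an isomorphism of reductions. The localization takes
place along the relative de Rham presheaf, an object familiar from the
theory of crystals \cite{GR}.

\subsection{An example}\label{ss:example}
Here is why fibered products must be given up. Let $k=\bF_p(t)$, let $k'$ be
its perfect closure, and let $f\colon\Spec k'\to\Spec k$. The ring
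$k'\otimes_kk'$ is not noetherian. Among noetherian formal schemes $f$ is a
monomorphism: two maps from $k'$ to a noetherian ring that agree on $k$
agree modulo the nilradical, and $k'$ is formally \'etale over $\bF_p$. An
argument with the diagonal would therefore give $f^!=f^*$.

This answer is wrong. The twisted inverse image of $\bF_p$ must be $k[1]$ on
$\Spec k$ and $k'$ on $\Spec k'$, so $f^!k$ must be $k'[-1]$.

To find the right answer, make $C=k'[[s]]$ a $k$-algebra by $t\mapsto t+s$.
Then $\Spf C$ is formally \'etale over $k$ and contains $\Spec k'$ as its
reduction, and $\RHom_C(k',C)=k'[-1]$. Every differentially finite map has,
locally, such an embedding into a formal scheme that is formally \'etale
over an affine space. We define $f^!$ by using all these embeddings at once.

\smallskip
The results are stated in \S\ref{s:results} and proved in
\S\ref{s:I}--\S\ref{s:IV}. Some consequences are collected in
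\S\ref{s:apps}.

\subsection{Conventions}\label{ss:conv}
\begin{enumerate}
\item Formal schemes are noetherian, and $X_\red$ is the subscheme defined
by the largest ideal of definition. We write $\cD(X)$ for the derived
$\infty$-category underlying $\Dqct^+(X)$. The functors $f^*$, $f_*$ and
$\Gamma_X=\mathbf R\varGamma'_X$ are derived, as are tensor products of
complexes. We put $f^\flat=\Gamma_Xf^*$.
\item Pseudofunctors are contravariant and normalized. Unless stated
otherwise their values are $\infty$-categories \cite{Lu}, and natural
transformations are taken up to homotopy. Passing to homotopy categories
gives a pseudofunctor in the usual sense. Limits over large categories are
formed in a larger universe.
\item A square of formal schemes is \emph{fibered} if it is given
affine-locally by a completed tensor product. Base change along a map of
pseudo-finite type always exists and preserves flatness
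\cite[Proposition~7.1]{AJL}.
\item A map is \emph{formally \'etale} if liftings along nilpotent
thickenings of affine schemes exist uniquely. It \emph{has the lifting
property} if such liftings exist for noetherian affine schemes. The maps on
local rings are then flat with regular closed fiber
\cite[$0_{\mathrm{IV}}$, 19.7.1 and 22.1.4]{EGA}.
\item $H_i(B/A)$ is the homology of the cotangent complex $L_{B/A}$. It is
finitely generated if $A$ is noetherian and $B$ is essentially of finite
type over $A$ \cite{An}.
\item We call $R\in\cD(X)$ \emph{dualizing} if $i^\times R$ is a dualizing
complex in the sense of \cite{Ha}, where $i\colon X_\red\to X$.
\end{enumerate}

\section{The pasting results}\label{s:results}

\subsection{The input data}\label{ss:input}
The abstract criterion has four hypotheses.

\medskip\noindent
\textbf{[A].} We are given a category $\sfC$ and subcategories $\sfF$ and
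$\sfN\subset\sfD$ that contain all isomorphisms. We are also given a class
of commutative squares, called \emph{transversal}, of the form shown on the
left below, with $f,f'\in\sfD$ and $u,u'\in\sfF$.
\begin{equation}\label{eq:squares}
\begin{CD}X'@>u'>>X\\@Vf'VV@VVfV\\Y'@>u>>Y\end{CD}
\qquad\qquad
\begin{CD}W@>v>>X\\@VqVV@VVfV\\S@>g>>Y\end{CD}
\end{equation}
Regarded as arrows $f'\to f$, these squares form a category. Those whose
vertical sides lie in $\sfN$ are also closed under vertical composition.

\smallskip
Let $\sfN_r$ be the category whose objects are chains of $r$ composable
$\sfN$-maps and whose arrows are ladders of transversal squares. A
\emph{probe} of $f\in\sfD$ is a transversal square as on the right of
\eqref{eq:squares} with $q\in\sfN$. The probes of $f$ form a category
$\sfT(f)$, whose arrows are the arrows of $\sfN_1$ over $f$. For a chain of
$\sfD$-maps, define $\sfT(f_1,\dots,f_r)$ in the same way, using stacks of
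$r$ probes in which every composite of consecutive squares is again a probe.

\medskip\noindent
\textbf{[B].} For $r=2,3$, the composition functor
$\sfT(f_1,\dots,f_r)\to\sfT(f_r\cdots f_1)$ is an equivalence.

\medskip\noindent
\textbf{[C].} We are given a functor
$\cD\colon\sfF^\op\to\mathrm{Cat}_\infty$, written $u\mapsto u^\flat$, and a
pseudofunctor $(-)^\times$ on $\sfN$ with the same categories. They commute
coherently, in the following sense.
\begin{itemize}
\item The functors $q^\times\colon\cD(S)\to\cD(W)$ are the components of a
natural transformation of functors on $\sfN_1^\op$.
\item The isomorphisms $q^\times r^\times\cong(rq)^\times$ come from an
equivalence of natural transformations on $\sfN_2^\op$.
\item The two resulting equivalences on $\sfN_3^\op$ are homotopic.
\end{itemize}

\smallskip\noindent
\textbf{[D].} For every $f\colon X\to Y$ in $\sfD$, the functors $v^\flat$
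induce an equivalence $\cD(X)\to\lim_{\sfT(f)^\op}\cD(W)$.

\subsection{The output}
Let $I\to\sfT(f)$ be a functor. Taking limits over $I^\op$ turns $v^\flat$
and $q^\times g^\flat$ into functors with values in $\lim_{I^\op}\cD(W)$. We
say that such functors, and morphisms between them, are \emph{over} $I$.
They can be restricted along any functor $I'\to I$.

\begin{defi}\label{def:solution}
A \emph{solution} on a subcategory $\sfD'\subset\sfD$ is a pseudofunctor
$(-)^\#$ on $\sfD'$ with categories $\cD(X)$, together with isomorphisms
$\gamma_f\colon v^\flat f^\#\to q^\times g^\flat$ over $\sfT(f)$, subject to
the following condition. Let $X\xrightarrow fY\xrightarrow hZ$ be in
$\sfD'$. Write an object of $\sfT(f,h)$ as a chain
$W\xrightarrow qW'\xrightarrow rS$ with maps $v,v',g$ to $X,Y,Z$. Then over
$\sfT(f,h)$ the composite
\[
v^\flat f^\#h^\#\xrightarrow{\ \gamma_f\ }q^\times v'^\flat h^\#
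\xrightarrow{\ \gamma_h\ }q^\times r^\times g^\flat
\]
corresponds to $\gamma_{hf}$ under the comparison isomorphisms of $(-)^\#$
and $(-)^\times$.
\end{defi}

\begin{thm}\label{thm:abstract}
Assume \textup{[A]--[D]}.
\begin{enumerate}
\item[(i)] There is a solution $(-)^!$ on $\sfD$.
\item[(ii)] Every solution on a subcategory is isomorphic to the restriction
of $(-)^!$, by a unique isomorphism that is the identity on the categories
$\cD(X)$ and respects the $\gamma_f$.
\item[(iii)] For each transversal square there is a unique isomorphism
$\beta\colon u'^\flat f^!\to f'^!u^\flat$ that carries $\gamma_f$ to
$\gamma_{f'}$ over $\sfT(f')$. These isomorphisms are transitive for
horizontal composition, and for vertical composition whenever the composite
square is transversal.
\end{enumerate}
\end{thm}

\subsection{Formal schemes}\label{ss:formal}
Outside \S\ref{s:I}, $\sfC$ will from now on be the category of all maps of
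noetherian formal schemes. Let $\sfF$, $\sfP$, $\sfO$ and $\sfD$ consist of
the flat, pseudoproper, formally \'etale and differentially finite maps. Let
$\sfN\subset\sfP$ consist of the maps that induce an isomorphism of
reductions.

The transitivity triangle of the cotangent complex shows that $\sfD$ is a
subcategory, and that $h,hf\in\sfD$ implies $f\in\sfD$. Consider a map
$\Spf B\to\Spf A$, and let $B_0=B/I$ be the reduction of $B$. By the same
triangle, the map lies in $\sfD$ exactly when $H_0(B_0/A)$ and $H_1(B_0/A)$
are finitely generated. Clearly $\sfP\subset\sfD$. If the map is formally
\'etale, then $H_0(B_0/A)=0$ and $B/I^2$ is the universal first-order
thickening of $B_0$ over $A$, so that $H_1(B_0/A)=I/I^2$. Thus
$\sfO\subset\sfD$.

\begin{thm}\label{thm:main}
There is a pseudofunctor $(-)^!$ on $\sfD$, with categories $\cD(X)$ and
exact functors, that has the following properties.
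\begin{enumerate}
\item[(i)] On $\sfP$ it is isomorphic to $(-)^\times$.
\item[(ii)] On $\sfO$ it is isomorphic to $(-)^\flat$.
\item[(iii)] In a fibered square as on the left of \eqref{eq:squares}, with
$f\in\sfD$ and $u\in\sfF$, one has $f'\in\sfD$ and $u'\in\sfF$, and there is
an isomorphism $\beta\colon u'^\flat f^!\to f'^!u^\flat$. It is transitive
in both directions. For $f\in\sfP$ it is the isomorphism of
\cite[7.3]{AJL}, and for $f\in\sfO$ it is given by pseudofunctoriality of
$(-)^\flat$.
\item[(iv)] If in addition $u\in\sfO$, then $\beta$ is given by
pseudofunctoriality of $(-)^!$.
\end{enumerate}
It is the unique solution, in the sense of Theorem~\ref{thm:abstract}, for
the transversal squares of \S\ref{ss:transversal}. On homotopy categories it
extends the pseudofunctor and the base-change isomorphisms of
\cite[Theorem 7.1.6]{Na1}.
\end{thm}

\subsection{The converse}
Let $\Bbbk$ denote $\bZ$ or a perfect field. If $Y\to\Spec\Bbbk$ is
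differentially finite, let $R_Y$ be the twisted inverse image of $\Bbbk$
on~$Y$.

\begin{thm}\label{thm:converse}
Let $\sfE$ be a subcategory of $\sfC$ containing $\sfD$. Suppose that
$(-)^!$, considered on the categories $\Dqct^+(X)$, extends to a
pseudofunctor on $\sfE$ with additive functors. Let $f\colon X\to Y$ be in
$\sfE$.
\begin{enumerate}
\item[(i)] $\sfE\ne\sfC$.
\item[(ii)] If $f^!M$ is dualizing for some $M$, then
$\Omega_{k(x)/k(f(x))}$ is finite-dimensional for every $x\in X$.
\item[(iii)] If\/ $Y$ is differentially finite over $\Bbbk$, then $f^!R_Y$
is dualizing if and only if $f$ is differentially finite.
\end{enumerate}
\end{thm}

\section{Proofs I (the abstract theorem)}\label{s:I}

By [B] and [D], the functor $v^\flat$ over $\sfT(f_1,\dots,f_r)$ is an
equivalence for $r\le3$. So functors into $\cD(X)$, and morphisms between
them, may be defined and compared after applying it.

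\subsection{Existence}
Choose $f^!$ together with an isomorphism
$\gamma_f\colon v^\flat f^!\to q^\times g^\flat$ over $\sfT(f)$. The identity
square is terminal in $\sfT(1_X)$. So we may take $1_X^!$ to be the identity
functor, with $\gamma$ the identity at that square. The condition of
Definition~\ref{def:solution} now determines a unique isomorphism
$C_{f,h}\colon f^!h^!\to(hf)^!$.

For a chain $f,h,l$, work over $\sfT(f,h,l)$. The isomorphisms $\gamma$
identify the two maps $f^!h^!l^!\to(lhf)^!$ with the two corresponding maps
for $(-)^\times$. These agree by [C], so $C$ is associative. Evaluating at
the identity ladder shows that $C_{1,1}$ is the identity. Associativity then
shows that the isomorphisms $C_{1,f}$ and $C_{f,1}$ are idempotent, so they
are identities. This proves (i).

\subsection{Uniqueness}
Given a solution $((-)^\#,\gamma^\#)$, there is a unique isomorphism
$f^\#\to f^!$ that becomes $\gamma_f^{-1}\gamma_f^\#$ over $\sfT(f)$. Both
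solutions satisfy the condition of Definition~\ref{def:solution}. Working
over $\sfT(f,h)$, we see that these isomorphisms respect composition. This
proves (ii).

\subsection{Base change}
Composition with a transversal square gives a functor $\sfT(f')\to\sfT(f)$.
Define $\beta$ over $\sfT(f')$ as
\[
v^\flat u'^\flat f^!\cong(u'v)^\flat f^!\xrightarrow{\gamma_f}
q^\times(ug)^\flat\cong q^\times g^\flat u^\flat
\xrightarrow{\gamma_{f'}^{-1}}v^\flat f'^!u^\flat .
\]
Horizontal transitivity is immediate from this formula.

Now let $f'\to f$ be stacked on $h'\to h$, with horizontal sides $u'',u',u$
from top to bottom, and suppose that the composite is transversal. We get a
functor $\sfT(f',h')\to\sfT(f,h)$. Over $\sfT(f',h')$ the isomorphisms
$\gamma$ identify each of
\[
u''^\flat f^!h^!,\quad f'^!u'^\flat h^!,\quad f'^!h'^!u^\flat,\quad
u''^\flat(hf)^!,\quad(h'f')^!u^\flat
\]
with $q^\times r^\times(ug)^\flat$. By the definitions of $\beta$ and $C$,
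each of the five maps in the transitivity diagram becomes the identity. This
proves (iii).\qed

\section{Proofs II (charts and probes)}\label{s:II}

In this section we define transversal squares of formal schemes and verify
[A] and [B].

\subsection{Charts}\label{ss:charts}
For $f\colon X\to Y$, let $E(f)$ be the presheaf on $\sfC$ given by
\[
E(f)(S)=\{(g\colon S\to Y,\ a\colon S_\red\to X)\ :\ fa=g|_{S_\red}\}.
\]
It is a Zariski sheaf, it is functorial in $f$, and $f$ factors as
$X\to E(f)\to Y$. If $f\in\sfN$ then $E(f)=Y$, and if $f\in\sfO$ then
$E(f)=X$. For $h\colon Y\to Z$ we have
\begin{equation}\label{eq:E}
E(f)=E(hf)\times_{E(h)}Y.
\end{equation}

Let $f\in\sfD$. Choose affine open sets $U=\Spf B\subset X$ and
$V=\Spf A\subset Y$ with $f(U)\subset V$. Choose $b_1,\dots,b_n\in B$ whose
differentials generate $\Omega_{B_0/A}$. They define a map $U\to\bA^n_V$. We
call
\[
T=E(U\to\bA^n_V),
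\]
with its natural map to $E(f)$, a \emph{chart} of $f$. Finitely many charts
cover $X$. The next lemma is an analogue of Gabber's construction for
$F$-finite rings \cite[13.6]{Ga}.

\begin{lem}\label{lem:chart}
A chart $T$ is a noetherian affine formal scheme, formally \'etale over
$\bA^n_V$. The natural map $s\colon U\to T$ lies in $\sfN$.
\end{lem}

\begin{proof}
Put $P=A[t_1,\dots,t_n]$, acting on $B$ by $t_i\mapsto b_i$. Then
$\Omega_{B_0/P}=0$, and $H_1(B_0/P)$ is finitely generated. Let $C_0=B_0$,
and let $C_{m+1}$ be the universal first-order thickening of $C_m$ over $P$
\cite[Tag 04EB]{St}. This makes sense because such a thickening is again
formally unramified.

Put $I_m=\ker(C_m\to B_0)$. By induction $I_m^{2^m}=0$, and $C_m$ has the
following universal property. If $N$ is an ideal of a $P$-algebra $D$ with
$N^{2^m}=0$, then every $P$-map $B_0\to D/N$ lifts uniquely to $C_m\to D$.
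It follows that $C_l/I_l^{2^m}=C_m$ for $l\ge m$. Since $I_1=H_1(B_0/P)$ is
finitely generated, $C=\varprojlim C_m$ is a noetherian adic ring with ideal
of definition $J=\ker(C\to B_0)$, and $C/J^{2^m}=C_m$
\cite[$0_{\mathrm I}$, 7.2.7 and 7.2.8]{EGA}.

The universal property says that $\Spf C$ represents $T$. It also gives
formal \'etaleness. Indeed, given a continuous $P$-map $C\to D/N$ with $N$
nilpotent, apply it to the preimage in $D$ of $J(D/N)$, which is a nilpotent
ideal. Finally $T_\red=\Spec B_0=U_\red$.
\end{proof}

In particular $T\to Y$ has the lifting property.

\begin{lem}\label{lem:rep}
Let $S\to E(f)$ be a map from a formal scheme. Let $T$ be a chart as above,
and let $S_U\subset S$ be the preimage of $U$.
\begin{enumerate}
\item[(a)] $S\times_{E(f)}T$ is a formal scheme. Its projection to $S_U$ is
flat, lies in $\sfN$, and has a section over every affine open set.
\item[(b)] $W_S:=S\times_{E(f)}X$ is a formal scheme, and $W_S\to S$ lies in
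$\sfN$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A map $S'\to S\times_{E(f)}T$ consists of a map $S'\to S_U$ together
with $n$ functions on $S'$ that lift the images of $b_1,\dots,b_n$ on
$S'_\red$. So the product is the completion of $\bA^n_{S_U}$ along a section
over $(S_U)_\red$.

(b) For $S=T$, apply (a) to $X\to E(f)$. This shows that $W_T$ is a formal
scheme with reduction $U_\red$. In general the assertion is local on $S$. By
(a) we may assume that $S\to E(f)$ lifts to $T$, and then
$W_S=S\times_TW_T$.
\end{proof}

\subsection{Flat maps to $E(f)$}
Call $S\to E(f)$ \emph{flat} if $S\times_{E(f)}T\to T$ is flat for every
chart $T$.

\begin{lem}\label{lem:flat}
Let $f\in\sfD$, and let $S\to E(f)$ be a map from a formal scheme.
\begin{enumerate}
\item[(a)] If $S\to Y$ has the lifting property, then $S\to E(f)$ is flat.
In particular charts are flat.
\item[(b)] Let $S'\to S$ be flat. If $S\to E(f)$ is flat, so is
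$S'\to E(f)$. The converse holds if $S'\to S$ is surjective.
\item[(c)] If $S\to E(f)$ is flat, then $S\to Y$ and $W_S\to X$ are flat.
\item[(d)] Let $h\colon Y\to Z$ be in $\sfD$, and let $S\to E(hf)$ be flat.
Then $S\to E(h)$ is flat, and so is $S\times_{E(h)}Y\to E(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Two points of $E(f)$ agree if they agree in $Y$ and on the reduction. So
$S\times_{E(f)}T\to T$ inherits the lifting property, and hence is flat.

(b) By Lemma~\ref{lem:rep}(a), the map
$S'\times_{E(f)}T\to S\times_{E(f)}T$ is flat, and it is surjective if
$S'\to S$ is. Flatness is stable under composition and descends along flat
surjections.

(c) The formal schemes $S'=S\times_{E(f)}T$ form a flat cover of $S$, and
the $W_{S'}$ form a flat cover of $W_S$. The maps $S'\to T\to Y$ and
$W_{S'}\to W_T\to X$ are flat, the last one by Lemma~\ref{lem:rep}(a).

(d) The second map is defined by \eqref{eq:E}. As in (c), $S$ has a flat
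cover whose members are flat over charts of $hf$. By (b) we may assume that
$S$ is itself such a chart. Then $S\to Z$ has the lifting property, and so
does $S\times_{E(h)}Y\to Y$. Now apply (a).
\end{proof}

\subsection{Transversal squares}\label{ss:transversal}
Consider a commutative square as on the left of \eqref{eq:squares}, with
$f,f'\in\sfD$ and $u$ flat. We call it \emph{transversal} if
\begin{itemize}
\item $X'=X\times_{E(f)}E(f')$, and
\item composition with $E(f')\to E(f)$ preserves flat maps.
\end{itemize}
By Lemma~\ref{lem:flat}(b), it suffices to test the second condition on
charts that cover $X'$. For such a chart $T'$, the formal scheme $W_{T'}$ is
the same for $f$ and for $f'$, and it is flat over both $X'$ and $X$. So
$u'$ is flat. Transversal squares are clearly closed under horizontal
composition.

If $q\colon W\to S$ lies in $\sfN$, then $E(q)=S$, and the charts of $q$
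form a flat cover of $S$. Flatness of a map to $E(q)$ therefore has its
usual meaning. This has two consequences. The transversal squares between
$\sfN$-maps are the fibered squares with flat base, which proves [A]. And
\begin{equation}\label{eq:probes}
\sfT(f)\simeq\{\text{flat maps }S\to E(f),\text{ with flat maps over }E(f)
\text{ as arrows}\},
\end{equation}
where $S$ corresponds to the probe with $W=W_S$.

By \eqref{eq:E} and Lemma~\ref{lem:flat}(d), a probe $S\to E(hf)$ splits
into a probe of $f$ stacked on a probe of $h$. The middle term of any such
splitting must be $S\times_{E(h)}Y$, and it is functorial for flat maps in
$S$. The same holds for longer chains. This proves [B].

\begin{lem}\label{lem:trans}
The following squares are transversal:
\begin{enumerate}
\item[(a)] commutative squares with $f,f'\in\sfD$ and $u,u'\in\sfO$;
\item[(b)] fibered squares with $f\in\sfD$ and $u\in\sfF$.
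\end{enumerate}
\end{lem}

\begin{proof}
(a) The first condition follows from the uniqueness of liftings along $u$
and their existence and uniqueness along $u'$. A chart of $f'$ has the
lifting property over $Y$, so Lemma~\ref{lem:flat}(a) gives the second.

(b) The homology $H_0$ of the cotangent complex commutes with base change,
and the base-change map on $H_1$ is surjective. Since $X'_\red$ is closed in
$X_\red\times_{Y_\red}Y'_\red$, we get $f'\in\sfD$. We have
$E(f')=E(f)\times_YY'$, which gives the first condition.

Let $T=\Spf C$ be a chart of $f$ over $\Spf A$, and let $\Spf A'\subset Y'$
be an affine open set over $\Spf A$. The same functions $b_i$ define a chart
$T'=\Spf C'$ of $f'$, and such charts cover $X'$. We have
$C'=C\mathbin{\widehat\otimes}_AA'$. Indeed, the latter ring has a finitely
generated ideal of definition with noetherian quotient, so it is noetherian,
and it represents $T'$. It remains to show that $C'$ is flat over $C$.

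Let $\fq'$ be a maximal ideal of $C'$, lying over $\fq\subset C$,
$\fp'\subset A'$ and $\fp\subset A$. The ring $C'$ is flat over $A'$, hence
over $A$. By the fibral criterion \cite[Tag 00MP]{St}, it suffices to show
that $N=C'_{\fq'}/\fp C'_{\fq'}$ is flat over $\bar C=C_\fq/\fp C_\fq$. The
ring $N/(\fq^m+\fp'^m)N$ is a localization of the tensor product of
$\bar C/\fq^m\bar C$ with an algebra over the field $k(\fp)$. So it is flat
over $\bar C/\fq^m\bar C$. The limit over $m$ is then flat over $\bar C$
\cite[Tag 0912]{St}. This limit is a completion of the noetherian local ring
$N$, so it is faithfully flat over $N$. The claim follows.
\end{proof}

\section{Proofs III (coherence, descent and the output)}\label{s:III}

\subsection{Coherence of base change}\label{ss:coh}
We use the following results of \cite{AJL}.
\begin{enumerate}
\item[(a)] $\Gamma_X$ is right adjoint to the inclusion of torsion
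complexes. For every $f$, the functor $f^\flat$ preserves $\Dqct$, and
$f^\flat\Gamma_Y\cong f^\flat$. For flat $f$ it preserves $\Dqct^+$
(\S\S3.3, 5.1, 5.2 there).
\item[(b)] For $q\colon W\to S$ in $\sfP$, the functor
$q_*\colon\cD(W)\to\cD(S)$ has a right adjoint $q^\times$ (Theorem~6.1).
\item[(c)] Let $q'\colon W'\to S'$ be the base change of $q\in\sfP$ along a
flat map $t\colon S'\to S$, and let $w\colon W'\to W$ be the projection. For
$K\in\cD(W)$, the natural maps
\[
q'_*w^\flat K\longrightarrow\Gamma_{S'}q'_*w^*K\longleftarrow t^\flat q_*K
\]
are isomorphisms. The resulting map
$\beta\colon w^\flat q^\times\to q'^\times t^\flat$ is an isomorphism
(7.2--7.4).
\end{enumerate}

Let $\cM\to\sfC$ be the cartesian fibration of derived $\infty$-categories
of all $\cO$-modules. An arrow $(X,K)\to(Y,M)$ over $f$ is a map
$K\to f^*M$. By (a), the pairs with $K\in\Dqct(X)$ span a cartesian
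fibration with pullback functors $f^\flat$. Let
$\widetilde\cD\colon\sfC^\op\to\mathrm{Cat}_\infty$ be the corresponding
functor. It is a Zariski sheaf, because complexes of modules glue and
membership in $\Dqct$ is a local condition. Its bounded-below part is a
functor $\cD$ on $\sfF^\op$.

Define $\sfP_r$ like $\sfN_r$, using chains of pseudoproper maps and fibered
squares with flat base.

\begin{prop}\label{prop:coh}
Condition \textup{[C]} holds for $\sfP$, hence for $\sfN$. The naturality
isomorphisms of $q^\times$ are the maps $\beta$ of \textup{(c)}.
\end{prop}

\begin{proof}
Pull $\cM$ back to $\sfP_1$ along the source and target functors. This gives
fibrations $\cM_W$ and $\cM_S$, and a functor $q^*\colon\cM_S\to\cM_W$. Let
$\cE_W$ and $\cE_S$ be the full subcategories of bounded-below complexes in
$\Dqct$.

For $K\in\cE_W$ and $M\in\cE_S$, the counit of $(q^*,q_*)$ gives a map
\[
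\Map_{\cE_S}(M,q_*K)\longrightarrow\Map_{\cM_W}(q^*M,K).
\]
Over an arrow $(w,t)$ of $\sfP_1$ it is
$\Map(M,t^*q_*K)\to\Map(M,q'_*w^*K)$. This is an equivalence by (c), since
$M$ is torsion. This universal property makes $q_*$ a functor
$\cE_W\to\cE_S$ over $\sfP_1$. It preserves cartesian arrows, again by (c).

Now let $M\in\cD(S)$ and $K\in\cD(W')$. Since $\beta$ is an isomorphism,
\[
\Map(K,w^\flat q^\times M)\simeq\Map(K,q'^\times t^\flat M)
\simeq\Map(q'_*K,t^\flat M).
\]
So the functors $q^\times$ assemble to a right adjoint of
$q_*\colon\cE_W\to\cE_S$ over $\sfP_1$, which preserves cartesian arrows.
This is the required natural transformation.

Over $\sfP_2$, composing counits and using the universal property gives
$r_*q_*\to(rq)_*$. This is an equivalence because it is one on each fiber.
Over $\sfP_3$, associativity follows from the uniqueness in the universal
property. Passing to right adjoints finishes the proof.
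\end{proof}

\subsection{Descent}
\begin{prop}
Condition \textup{[D]} holds.
\end{prop}

\begin{proof}
Use the description \eqref{eq:probes}. Let $F$ be the colimit of the $W_S$
over $\sfT(f)$, in presheaves of spaces on $\sfC$. Let $a\colon X_1\to X$ be
a map of formal schemes. The fiber of $F\to X$ at $a$ is the classifying
space of the category of pairs $(S,\rho)$, where $S$ is a probe and
$\rho\colon X_1\to S$ lifts $X_1\to X\to E(f)$.

Suppose that there is such a pair $(T,\rho_0)$ with $T$ a chart. Then
\[
(S,\rho)\longmapsto\bigl(S\times_{E(f)}T,\ (\rho,\rho_0)\bigr)
\]
is an endofunctor of this category. The two projections are flat. So they
are natural transformations from this endofunctor to the identity and to a
constant functor. Hence the fiber is contractible.

The maps $a$ that lift to some chart form a sieve on $X$. It is a Zariski
covering sieve, because of the maps $s\colon U\to T$. Since $F\to X$ is an
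equivalence over this sieve, it becomes an equivalence after
sheafification. Therefore
\[
\widetilde\cD(X)\simeq\lim\nolimits_{\sfT(f)^\op}\widetilde\cD(W_S).
\]

It remains to show that $K\in\widetilde\cD(X)$ is bounded below if all the
$v^\flat K$ are. For a chart we have $W_T=\Spf B[[z_1,\dots,z_n]]$. Its zero
section $z\colon U\to W_T$ has finite Tor-dimension. So
$K|_U=z^\flat v^\flat K$ is bounded below, and finitely many $U$ cover~$X$.
\end{proof}

Theorem~\ref{thm:abstract} now applies and gives $(-)^!$ and $\beta$. The
functors $f^!$ are exact because $q^\times g^\flat$ is. To identify $(-)^!$
on $\sfP$, we need base change for certain squares that are not fibered.

\subsection{Squares that are fibered up to completion}\label{ss:quasi}
The argument here is Deligne's \cite{De}, see also \cite[\S4.8]{Li}, with
completions in the role of open immersions.

A \emph{diagram} is a functor $I\to\sfF$, and $\cD$ of a diagram is the
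limit over $I^\op$. A \emph{horizontal map} of diagrams is a functor between
the index categories together with a levelwise flat natural transformation.
A \emph{vertical map} is a functor $I\to\sfP_1$. A square of diagrams is
\emph{fibered} if it is so levelwise. Taking limits in
Proposition~\ref{prop:coh} gives a pseudofunctor $(-)^\flat$ on horizontal
maps and a pseudofunctor $(-)^\times$ on vertical maps. It also gives
isomorphisms $\beta$ for fibered squares, which are transitive in both
directions. If two opposite sides are identities, then $\beta$ is the
identity.

Call a vertical map $\kappa$ a \emph{completion} if it is levelwise a flat
monomorphism. It is then also a horizontal map. The square $\sigma_\kappa$
with $\kappa$ on the right and bottom, and identities on the other two
sides, is fibered. Its $\beta$ is an isomorphism
$\theta_\kappa\colon\kappa^\times\to\kappa^\flat$. Under these
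identifications the following hold.
\begin{enumerate}
\item If the vertical sides of a fibered square are completions, then
$\beta$ is given by pseudofunctoriality of $(-)^\flat$.
\item If the horizontal sides are completions, then $\beta$ is given by
pseudofunctoriality of $(-)^\times$.
\item The $\theta_\kappa$ are compatible with composition.
\end{enumerate}
For (1), let $\kappa'$ and $\kappa$ be the left and right sides, and let $w$
be the top. Attach $\sigma_{\kappa'}$ on the left. The result equals
$\sigma_\kappa$ with the identity square of $w$ attached on its left, so
horizontal transitivity applies. The proof of (2) is the transpose of this
one. For (3), write $\sigma_{\kappa\lambda}$ as a $2\times2$ array with
$\sigma_\lambda$ and $\sigma_\kappa$ on the diagonal and identity squares
elsewhere.

Consider a commutative square of diagrams as on the right of
\eqref{eq:squares}, with $f,q$ vertical and $v,g$ horizontal. Put
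$X_S=X\times_YS$, with projections $\pi$ to $X$ and $f_S$ to $S$. Call the
square \emph{quasi-fibered} if $\kappa\colon W\to X_S$ is a completion. In
that case define $\beta$ to be
\[
v^\flat f^\times\cong\kappa^\flat\pi^\flat f^\times\xrightarrow{\ \beta\ }
\kappa^\flat f_S^\times g^\flat\xrightarrow{\ \theta_\kappa^{-1}\ }
\kappa^\times f_S^\times g^\flat\cong q^\times g^\flat .
\]

\begin{lem}\label{lem:quasi}
Quasi-fibered squares are closed under composition in both directions, and
$\beta$ is transitive for them.
\end{lem}

\begin{proof}
For a horizontal composite with left side $W'\to S'$, the comparison map
factors as $W'\to W\times_SS'\to X_{S'}$, and both maps are completions. The
fibered square obtained from $q=f_S\kappa$ is the vertical composite of
those obtained from $\kappa$ and from $f_S$. Apply (1) to the former. The
claim then follows from (3) and from horizontal transitivity for $f$.

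For a vertical composite $W\to W'\to S$ over $X\to Y\to Z$, the comparison
map factors as $W\to X\times_YW'\to X\times_ZS$. The fibered square for $f$
along $W'\to Y$ is the horizontal composite of those along the completion
$W'\to Y\times_ZS$ and along $Y\times_ZS\to Y$. Apply (2) to the former. The
claim then follows from (3) and from vertical transitivity for fibered
squares.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(i) Let $f\in\sfP$, and let $S$ be a probe. The graph of $S_\red\to X$ is
closed in $X\times_YS$, because $f$ is separated. By its definition, $W_S$
is the completion of $X\times_YS$ along this graph. So the probes of $f$
form a quasi-fibered square of diagrams indexed by $\sfT(f)$. Take
$\gamma_f$ to be its $\beta$. By horizontal transitivity, the restriction of
$\gamma_f$ along any $I\to\sfT(f)$ is the $\beta$ of the restricted square.
By vertical transitivity, $(-)^\times$ is then a solution on $\sfP$. Apply
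Theorem~\ref{thm:abstract}(ii).

(ii) If $f\in\sfO$, then $E(f)=X$. Up to equivalence, the probes of $f$ are
the flat maps $v\colon S\to X$, with $q=1_S$ and $g=fv$. The isomorphisms
$v^\flat f^\flat\cong g^\flat$ make $(-)^\flat$ a solution on $\sfO$.

(iii) Use Lemma~\ref{lem:trans}(b) and Theorem~\ref{thm:abstract}(iii). For
$f\in\sfP$, the isomorphism of \cite{AJL} carries $\gamma_f$ to
$\gamma_{f'}$ by Lemma~\ref{lem:quasi}, so it equals $\beta$. For a
transversal square with $f,f'\in\sfO$, the same is clear for the isomorphism
given by pseudofunctoriality of $(-)^\flat$.

(iv) Here $u'\in\sfO$ as well. Above the given square place the square with
$u'$ on the right and bottom and identities elsewhere. Below it place the
square with $u$ on the top and left and identities elsewhere. All these
squares, and their vertical composites, are transversal by
Lemma~\ref{lem:trans}(a). By the proof of (iii), the two added squares give
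the identifications $u'^!\cong u'^\flat$ and $u^\flat\cong u^!$ of (ii). The
total composite is the identity square of $fu'=uf'$. Vertical transitivity
now gives (iv).

The \'etale maps of \cite{Na1} lie in $\sfO$. Properties (i)--(iv) are those
which characterize the pseudofunctor and the base-change isomorphisms in
\cite[Theorem 7.1.6]{Na1}. This gives the last assertion.\qed

\section{Proofs IV (the converse)}\label{s:IV}

We use Theorem~\ref{thm:main}(i),(ii) freely. Together with duality on
projective space, they show that $\pi^!\cong\pi^*[n]$ for the projection
$\pi$ of affine $n$-space over an ordinary scheme.

\subsection{Proof of Theorem~\ref{thm:converse}(i)}
Let $K=\bF_p(x_1,x_2,\dots)$, and let $K'$ be its perfect closure. Suppose
that $\phi\colon\Spec K\to\Spec\bF_p$ and $\psi\colon\Spec K'\to\Spec K$
both lie in $\sfE$. Let $\sigma$ be the endomorphism of $\Spec K$ given by
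$x_i\mapsto x_{i+1}$. It is the generic point of an affine line, so
$\sigma^!\cong\sigma^*[1]$.

Since $\phi\sigma=\phi$, the complex $N=\phi^!\bF_p$ satisfies
$N\cong\sigma^*N[1]$. It is bounded below, so $N=0$. But $\phi\psi$ is
formally \'etale, so $\psi^!N\cong K'\ne0$. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:converse}(ii)}
Put $K=k(x)$ and $k=k(f(x))$. The map $\Spec K\to X$ lies in $\sfD$. After a
shift, it carries the dualizing complex $f^!M$ to a one-dimensional
$K$-vector space $\Lambda$. We shall construct a flat right connection on
$\Lambda$, and show that none exists if $\Omega_{K/k}$ has infinite
dimension.

Let $A$ be a finite local $k$-algebra with residue field $k$, and put
$K_A=K\otimes_kA$. The twisted inverse image of $M$ on $\Spec K_A$ is
$\Lambda_A=\Hom_k(A,\Lambda)$. Every finite $k$-algebra map
$\alpha\colon K_A\to K_{A'}$ is a map over $Y$. So it gives an isomorphism
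$\Lambda_{A'}\cong\alpha^\times\Lambda_A$, and hence a trace
$\tr_\alpha\colon\Lambda_{A'}\to\Lambda_A$. Pseudofunctoriality gives
\[
\tr_\alpha(\alpha(a)m)=a\tr_\alpha(m),\qquad
\tr_{\alpha'\alpha}=\tr_\alpha\tr_{\alpha'}.
\]
If $\alpha$ is $K$-linear, then $\tr_\alpha$ is precomposition with $\alpha$
on $\Hom_K(K_{A'},\Lambda)$.

The $A$-linear endomorphisms of $\Lambda_A$ form the ring
$A\otimes_k\End_k\Lambda$. So the trace gives an anti-homomorphism from the
group of $A$-algebra automorphisms of $K_A$ to the units of this ring,
natural in $A$. For a $k$-derivation $D$ of $K$ and $A=k[\eps]/(\eps^2)$, we
can therefore write $\tr_{1+\eps D}=1+\eps\nabla_D$. For $a,b\in K$ and
$\lambda\in\Lambda$ we have
\begin{gather*}
\nabla_D(a\lambda)=a\nabla_D\lambda-D(a)\lambda,\qquad
\nabla_{bD}\lambda=\nabla_D(b\lambda),\\
\nabla_{[D,D']}=\nabla_{D'}\nabla_D-\nabla_D\nabla_{D'}.
\end{gather*}
The first rule is the semilinearity of the trace. For the second, take
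traces of the two equal maps $K\to K_A$ given by $1+\eps bD$, and by
$1+\eps D$ followed by $\eps\mapsto b\eps$. For the third, take
$A=k[\eps_1,\eps_2]/(\eps_1^2,\eps_2^2)$. There the commutator of
$1+\eps_1D$ and $1+\eps_2D'$ is $1+\eps_1\eps_2[D,D']$.

Choose a basis $e$ of $\Lambda$, and write $\nabla_De=-\delta(D)e$ with
$\delta(D)\in K$. The rules become
\[
\delta(bD)=b\,\delta(D)+D(b),\qquad
\delta([D,D'])=D\delta(D')-D'\delta(D).
\]

Suppose that $\Omega_{K/k}$ has an infinite basis $(dy_j)$. Let $\partial_j$
be the dual derivations. Each element of $K$ is killed by almost all
$\partial_j$. Put $a_j=\delta(\partial_j)$. The $\partial_j$ commute, so
$\partial_ia_j=\partial_ja_i$. Join distinct indices $i,j$ by an edge if
this element is nonzero. The resulting graph is infinite and locally finite.
So there are distinct, pairwise nonadjacent indices
$i_1,j_1,i_2,j_2,\dots$.

We have $\delta(y_j\partial_j)=y_j\delta(\partial_j)+1$. Hence we can choose
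$c_m\in\{1,y_{j_m}\}$ with $\delta(c_m\partial_{j_m})\ne0$. Let
$D=\sum_my_{i_m}c_m\partial_{j_m}$, which is a well-defined derivation. Then
$[\partial_{i_m},D]=c_m\partial_{j_m}$, and $Da_{i_m}=0$ by nonadjacency.
Therefore
\[
\partial_{i_m}\delta(D)=\delta(c_m\partial_{j_m})\ne0\quad\text{for all }m.
\]
This is impossible, since $\delta(D)$ is an element of $K$.\qed

\subsection{Dualizing complexes}\label{ss:dual}
The next result gives the ``if'' part of Theorem~\ref{thm:converse}(iii),
because $f^!R_Y\cong R_X$ for $f\in\sfD$.

\begin{prop}\label{prop:dual}
If $X$ is differentially finite over $\Bbbk$, then $R_X$ is dualizing.
\end{prop}

\begin{proof}
We may assume that $X=\Spec B$ is reduced and has a chart $\Spf C$, formally
\'etale over $\bA^n_\Bbbk$. Then $R_X=\RHom_C(B,C)[n]$. The ring $C$ is
regular by \S\ref{ss:conv}(4). For a maximal ideal $\fq$ with residue field
$k$, there is an exact sequence
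\[
H_1(k/\Bbbk)\to\fq/\fq^2\to\Omega_{C/\Bbbk}\otimes k.
\]
Its outer terms have dimensions at most $1$ and $n$. So $\dim C\le n+1$.
Thus $C$ is a dualizing complex over itself, and $R_X$ is one over $B$.
\end{proof}

For the ``only if'' part, it suffices to show that $X\to\Spec\Bbbk$ lies in
$\sfD$. This map lies in $\sfE$, and it carries $\Bbbk$ to a dualizing
complex. Both properties pass to open and closed subschemes of $X_\red$, and
to their local rings. We treat the local rings first.

\subsection{The local rings}
\begin{prop}\label{prop:local}
Let $(B,\fm,k)$ be a local ring with $\Spec B\to\Spec\Bbbk$ in $\sfE$.
Suppose that the twisted inverse image $R$ of\/ $\Bbbk$ is a dualizing
complex over $B$. Then $L=L_{B/\Bbbk}$ has finitely generated homology
modules.
\end{prop}

\begin{proof}
Let $\fp$ be a prime of $B$. By Theorem~\ref{thm:converse}(ii),
$\Omega_{k(\fp)/\Bbbk}$ has finite dimension. The residue fields of $\Bbbk$
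are perfect. So $k(\fp)$ is formally \'etale over a polynomial ring in
finitely many variables over the image of $\Bbbk$. Let $\chi(\fp)$ be the
Euler characteristic of $L_{k(\fp)/\Bbbk}$. Computing the twisted inverse
image of $\Bbbk$ on $\Spec k(\fp)$ in two ways gives
\[
\RHom_{B_\fp}(k(\fp),R_\fp)\cong k(\fp)[\chi(\fp)].
\]
Since $R$ is dualizing, it follows that
\begin{equation}\label{eq:dim}
\chi(\fp)-\chi(\fm)=\dim B/\fp .
\end{equation}
Moreover $B$ is universally catenary \cite[V, \S7 and \S10]{Ha}. So the
completion of $B/\fp$ is equidimensional \cite[Theorem 31.7]{Ma}.

Let $\hat L$ be the derived $\fm$-adic completion of $L$. The homology
modules of $L\otimes k$ are finite-dimensional. So $\hat L$ is
pseudo-coherent over $\hat B$, by the derived Nakayama lemma. Let $Q$ be the
cone of $L\otimes_B\hat B\to\hat L$. By faithful flatness it suffices to
prove that $Q=0$. For this it suffices that $Q\otimes k(\fP)=0$ for every
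prime $\fP$ of $\hat B$ \cite[Lemma 2.12]{Ne1}.

The formation of $Q$ commutes with tensoring by $B/\fp$. It is unchanged if
$L$ is altered by a pseudo-coherent complex. So we may replace $B$ by
$B/(\fP\cap B)$, and $\Bbbk$ by its image in that ring. Now $B$ is a domain
containing $\Bbbk$, and $\fP\cap B=0$. The complex $L\otimes k(\fP)$ is
concentrated in degree $0$, where it has dimension $\chi(0)$. By Nakayama's
lemma $H_0(\hat L)$ is generated by the image of $\Omega_{B/\Bbbk}$. Hence
\begin{equation}\label{eq:onto}
L\otimes k(\fP)\longrightarrow H_0(\hat L\otimes k(\fP))
\quad\text{is surjective.}
\end{equation}

Write $\hat B=C/\fa$, where $C$ is a power series ring over a coefficient
field containing $\Bbbk$, or over a Cohen ring in mixed characteristic. The
triangle for $\Bbbk\to C\to k$ shows that the completion of $L_{C/\Bbbk}$ is
free of rank $n=\dim C+\chi(\fm)$. There results a triangle
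$\hat B^n\to\hat L\to L_{\hat B/C}$. Regard $\fP$ as a prime of $C$. We get
an exact sequence
\[
\fa\otimes_Ck(\fP)\xrightarrow{\ d\ }k(\fP)^n\longrightarrow
H_0(\hat L\otimes k(\fP))\longrightarrow0.
\]
By \eqref{eq:onto}, the rank of $d$ is at least $n-\chi(0)$. By
\eqref{eq:dim} and equidimensionality,
\[
n-\chi(0)=\dim C-\dim B=\hgt\fa C_\fP .
\]

On the other hand, $d$ factors through the cotangent space of the regular
local ring $C_\fP$. The image of $\fa$ in that space has dimension at most
$\hgt\fa C_\fP$. Equality holds only if $\fa C_\fP$ is generated by part of
a regular system of parameters. So $\fa C_\fP$ is generated in this way, and
$d$ is injective. Then $L_{\hat B/C}\otimes k(\fP)$ lies in degree $1$, and
$\hat L\otimes k(\fP)$ lies in degree $0$ with dimension $\chi(0)$. By
\eqref{eq:onto}, $Q\otimes k(\fP)=0$.
\end{proof}

\subsection{A criterion for \'etaleness}
To pass from the local rings to $X$ we must use the coherence of the
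dualizing complex. The following lemma is a variant of the classical
criterion by the Noether different \cite{AB}.

\begin{lem}\label{lem:different}
Let $P$ be a regular ring and $B$ a local domain with fraction field $K$.
Let $h\colon\Spec B\to\Spec P$ lie in $\sfD$, and assume that $K$ is
formally \'etale over $P$. Suppose that the resulting isomorphism
$K\cong h^!P\otimes_BK$ extends to an isomorphism $B\cong h^!P$. Then $h$ is
formally \'etale.
\end{lem}

\begin{proof}
Let $k$ be the residue field of $B$. Choose $b_1,\dots,b_c$ whose
differentials form a basis of $\Omega_{B/P}\otimes k$. Let $T=\Spf C$ be the
corresponding chart. Then $C$ is a regular local ring, and $B=C/\fa$. We
have $W_T=\Spf C'$ with $C'=B[[z_1,\dots,z_c]]$. The map $C\to C'$ sends
$t_i$ to $b_i+z_i$, and it sends $\fa$ into $(z)$.

A $P$-derivation of $B$ into a module $N$ gives a $P$-map $C\to B\oplus N$
that lifts $C\to B$. Such maps correspond to arbitrary choices of the images
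of the $z_i$ in $N$, and they come from derivations exactly when they kill
$\fa$. So the cokernel of $\fa/\fa^2\to(z)/(z)^2$ is $\Omega_{B/P}$. By the
choice of $c$, the map of graded algebras
\[
\mu\colon\Tor^C_\bullet(B,k)\longrightarrow\Tor^{C'}_\bullet(B,k)
\]
is therefore zero in degree $1$.

The same functions define a chart $T_K=\Spf\widehat{C_\fa}$ for $K$ over
$P$. Since $K$ is formally \'etale, $W_{T_K}\to T_K$ is an isomorphism. In
other words $\widehat{C_\fa}\cong K[[z]]$. In particular $\hgt\fa=c$.

By hypothesis, $\gamma_h$ at the probe $T$ is an isomorphism
$\Gamma\cO_{W_T}\cong q^\times\Gamma\cO_T$. Applying $(-)^\times$ along the
zero section gives
\[
\tau\colon\RHom_{C'}(B,C')\xrightarrow{\ \sim\ }\RHom_C(B,C).
\]
The source is isomorphic to $B[-c]$. So $B$ is Gorenstein, and its minimal
free resolution $F$ over $C$ has length $c$, with $F_c$ of rank one.

Since $\gamma_h$ is natural for the map of probes $T_K\to T$, we can compute
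$\tau\otimes K$ at $T_K$. Let $j\colon\Spec K\to\Spec B$. By
Definition~\ref{def:solution} applied to $j$ and $h$, the isomorphism
$\gamma_h$ at $T_K$ is $\gamma_{hj}$. The latter is tautological, because
$hj\in\sfO$. Thus $\tau\otimes K$ is induced by the ring isomorphism
$\widehat{C_\fa}\cong K[[z]]$.

Let $G$ be the Koszul complex of $z$ over $C'$. Let
$\psi\colon F\otimes_CC'\to G$ lift the surjection $C'/\fa C'\to B$. The
transpose of $\psi_c$, reduced modulo $(z)$, is a map
\[
\Ext^c_{C'}(B,C')\longrightarrow\Ext^c_C(B,C)
\]
of free $B$-modules of rank one. After tensoring with $K$, it too is induced
by $\widehat{C_\fa}\cong K[[z]]$. As $B$ is a domain, this map equals
$H^c(\tau)$. So $\psi_c$ is invertible, and $\mu$ is an isomorphism in
degree $c$.

Since $B$ is Gorenstein, $\Tor^C_\bullet(B,k)$ is a Poincar\'e duality
algebra with top degree $c$ \cite{AG}. If $c>0$, then its degree one part
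$\fa\otimes k$ is nonzero. The top class is then a multiple of a class of
degree one, so $\mu$ kills it. This is a contradiction. Hence $c=0$ and
$\fa=0$, so $B=C$ is formally \'etale over $P$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:converse}(iii)}
We may assume that $X=\Spec B$ is reduced. Put $L=L_{B/\Bbbk}$. By
Proposition~\ref{prop:local}, its homology modules have finitely generated
stalks.

Let $\fp$ be a prime, and put $\bar B=B/\fp$ and $K=k(\fp)$. Choose
$x_1,\dots,x_n\in\bar B$ whose differentials form a basis of
$\Omega_{K/\Bbbk}$. Let $P$ be the polynomial ring in these variables over
the image of $\Bbbk$ in $\bar B$. Then $K$ is formally \'etale over $P$. Fix
an isomorphism of the twisted inverse image of $\Bbbk$ on $\Spec P$ with
$P[d]$, for the appropriate integer $d$.

Let $\bar R$ be the twisted inverse image of $\Bbbk$ on $\Spec\bar B$. We
obtain an isomorphism $K[d]\cong\bar R\otimes K$. Since $\bar R$ is bounded
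and coherent, this extends to an isomorphism $\cO[d]\cong\bar R$ over a
dense open set $U\subset\Spec\bar B$. By Proposition~\ref{prop:local}, each
local ring of $U$ is differentially finite over $\Bbbk$, hence over $P$. By
pseudofunctoriality it satisfies the hypothesis of
Lemma~\ref{lem:different}. So $H_0(\bar B/P)$ and $H_1(\bar B/P)$ vanish on
$U$. The transitivity triangles now show that $H_0$ and $H_1$ of
$L\otimes B/\fp$ are coherent on $U$.

We use the following fact. Let $H$ be a $B$-module with finitely generated
stalks. Suppose that each $H/\fp H$ is coherent on a dense open subset of
$\Spec B/\fp$. Then $H$ is finitely generated. To see this, choose a
finitely generated submodule $H'\subset H$ for which the closure of
\[
\{\fq\ :\ (H/H')\otimes k(\fq)\ne0\}
\]
is minimal. If this closure had a generic point $\fp$, then enlarging $H'$
would remove a dense open subset of $\Spec B/\fp$ from it. So it is empty,
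and $H=H'$ by Nakayama's lemma.

The fact applies to $H_0(L)$. Choose a map $B^m\to L$ that is surjective on
$H_0$, and let $L'$ be its cone. The homology of $L'$ begins in degree $1$,
so $H_1(L')\otimes B/\fp=H_1(L'\otimes B/\fp)$. Hence the fact applies to
$H_1(L')$, which contains $H_1(L)$. Thus $X$ is differentially finite over
$\Bbbk$, and therefore over $Y$.\qed

\section{Applications}\label{s:apps}

\subsection{Maps essentially of pseudo-finite type}
If $X_\red\to Y_\red$ is essentially of finite type, then $f\in\sfD$. So
Theorem~\ref{thm:main} answers the question in \cite[\S1.1]{Na1} about
separated maps of pseudo-finite type, and separatedness is not needed. The
same pseudofunctor is defined on the residually finitely generated maps of
complete local rings studied by Huang \cite{Hu}, and on their composites
with the maps above and with formally \'etale maps.

\subsection{$F$-finite formal schemes}
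Let $B$ be a noetherian $\bF_p$-algebra whose Frobenius map is finite.
Frobenius induces zero on $L_{B/\bF_p}$. So $H_i(B/\bF_p)$ embeds in the
$i$-th cotangent homology of the Frobenius map, which is finitely generated.
Thus every formal scheme with $F$-finite reduction is differentially finite
over $\bZ$. Consequently every map between two such formal schemes lies in
$\sfD$.

\begin{cor}
The pseudofunctor $(-)^!$ is defined on all maps between noetherian formal
schemes with $F$-finite reduction. For every such map $f\colon X\to Y$, it
gives an isomorphism $f^!R_Y\cong R_X$ of dualizing complexes, compatibly
with composition.
\end{cor}

For ordinary schemes and maps of finite type, the existence of compatible
dualizing complexes is the main theorem of \cite{BBST}. The corollary also
gives a functor on all of $\Dqct^+$ for maps such as
$\Spec\bF_p((t))\to\Spec\bF_p$ and the map of \S\ref{ss:example}.

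\subsection{Comparison with Nayak's criterion}
Neither Theorem~\ref{thm:abstract} nor \cite[Theorem 2.2.4]{Na1} is a formal
consequence of the other. Nayak's criterion works with ordinary categories.
It requires fibered products and fundamental isomorphisms, and its output is
defined on composites of the given maps. Ours requires an enhancement and
descent, but neither fibered products nor fundamental isomorphisms, and its
output is not confined to composites. Correspondingly, the uniqueness in
Theorem~\ref{thm:main} refers to the enhanced isomorphisms $\gamma_f$. At
the level of triangulated categories we assert uniqueness only on Nayak's
subcategory.

\end{document}
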